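# A short proof of the Mikhailov–Orr theorem on kernels of group localizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mikhailov and Orr constructed finitely generated groups $G$ for which the kernel of the map to Bousfield's $H\mathbb Z$-localization, or to Levine's algebraic closure, is a nontrivial central subgroup. We give a short proof of their theorem that uses no spectral sequences, no Dwyer filtration and no homology above degree two. The kernel is nontrivial because a sum of squares is positive. The proof also removes two hypotheses from the theorem.

## 1. The theorem

Homology has integer coefficients. We write $\gamma_1G=G$, $\gamma_{n+1}G=[G,\gamma_nG]$, $\gamma_\omega G=\bigcap_n\gamma_nG$ and $\gamma_{\omega+1}G=[G,\gamma_\omega G]$.

A homomorphism $A\to B$ is *2-connected* if it is bijective on $H_1$ and surjective on $H_2$. Call it *admissible* if, in addition, $A$ is finitely generated, $B$ is finitely presented, and the image of $A$ normally generates $B$.

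A group $\Gamma$ is *$H\mathbb Z$-local* if $\operatorname{Hom}(B,\Gamma)\to\operatorname{Hom}(A,\Gamma)$ is bijective for every 2-connected $A\to B$. It is *algebraically closed* if this holds for every admissible $A\to B$. Bousfield's $H\mathbb Z$-localization [Bo] and Levine's algebraic closure [L1] are the initial homomorphisms from $G$ to a group of the respective kind. Throughout,
$$\eta\colon G\to E(G)$$
denotes either of them.

A normal subgroup $S$ of $G$ is *relatively perfect* if $S=[G,S]$. In Levine's setting one also requires $S$ to be finitely normally generated. Such subgroups lie in $\ker\eta$. Levine [L2] asked whether they account for the whole kernel, and the same question was open for Bousfield's localization.

**The construction of Mikhailov and Orr.** Let
$$Q=F/R=\langle x_1,\dots,x_k\mid r_1,\dots,r_k\rangle$$
be a perfect group with a balanced presentation, where $F$ is free on the $x_i$. Put
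$$D=F\times F,\qquad P=F\times_QF=\{(u,v)\in D: uR=vR\}.$$
The $2k$ elements $(x_i,x_i)$ and $(r_i,1)$ generate $P$. Choose any presentation $P=\mathcal E/K$ with $\mathcal E$ free of rank $2k$, as in [MO, §5], and put
$$G=\mathcal E/[\mathcal E,K].$$
(Any other finite rank for $\mathcal E$ gives the same conclusions; see §5.)

**Theorem.** *Suppose that $Q\neq1$. Then:*

1. *$G$ is finitely generated;*
2. *$\gamma_\omega G\neq\gamma_{\omega+1}G=1$;*
3. *$\ker\eta=\gamma_\omega G$, both for the $H\mathbb Z$-localization and for the algebraic closure.*

*In both cases $\ker\eta$ is neither relatively perfect nor a union of relatively perfect subgroups.*

### Previous work and what is new

Mikhailov and Orr [MO, Theorem 6.1], building on work of Bridson and Reid [BR], proved this under the stronger hypothesis $H_3(Q)\ne0$. For the algebraic closure they also assumed that $Q$ is finite. I know of no other proof in the literature.

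We keep their comparison homomorphism $\Phi$, defined in §4, but use none of their lemmas. The table shows what replaces each part of their argument.

| Task | Proof in [MO] | Proof here |
|---|---|---|
| $H_2(P)\to H_2(D)$ is onto and not injective | The Emmanouil–Mikhailov exact sequence involving $H_3(Q)$ and $H_4(Q)$, from three spectral sequence computations | Products of cycles in a graph |
| $\Phi$ is onto on $H_2$ | Comparison of two more spectral sequences | Bilinearity of commutators |
| Computing $\gamma_\omega G$ | The Dwyer filtration and a lemma of Mikhailov–Passi | Reduction modulo $\gamma_3$ |
| Levine's closure | A separate case, using the 1-2-3 theorem | No separate case |

The main new ingredient is the sum-of-squares argument in §3. It is what makes $H_3(Q)$ unnecessary.

## 2. Classical facts

Besides covering spaces and the Künneth formula for two graphs, we use three standard results.

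* **Hopf's formula** [Br, II.5–6]. If $U$ is free and $V\trianglelefteq U$, then $H_2(U/V)=(V\cap[U,U])/[U,V]$. The map that a homomorphism induces on $H_2$ is given by any lift to the free groups.

* **Magnus's theorem** [MKS, Ch. 5]. If $U$ is free on $t_1,\dots,t_n$, then $\gamma_\omega U=1$, and $\gamma_2U/\gamma_3U$ is free abelian on the $[t_i,t_j]$ with $i<j$.

* **Stallings's theorem** [St]. A 2-connected homomorphism $A\to B$ induces isomorphisms $A/\gamma_nA\to B/\gamma_nB$ for all finite $n$.

If $\gamma_n\Gamma=1$, then $\operatorname{Hom}(A,\Gamma)=\operatorname{Hom}(A/\gamma_nA,\Gamma)$. So Stallings's theorem shows that nilpotent groups are $H\mathbb Z$-local and algebraically closed.

Since $Q$ is perfect, $R$ maps onto $F_{ab}$. We will use this twice.

## 3. Products of cycles

**Lemma.** *The inclusion $\iota\colon P\to D$ induces a map $\iota_*\colon H_2(P)\to H_2(D)$ that is surjective but not injective.*

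*Proof.* Let $T$ be the Cayley tree of $F$. Then $C=T/R$ is the Cayley graph of $Q$, and $Y=T/F$ is a bouquet of $k$ circles. The group $Q$ acts freely on $C$, preserving the orientations of edges. The projection $C\to Y$ induces a surjection
$$p\colon H_1(C)=R_{ab}\longrightarrow F_{ab}=H_1(Y).$$

The square complex
$$X=(T\times T)/P=(C\times C)/Q,$$
where $Q$ acts diagonally, is a $K(P,1)$. The covering $X\to Y\times Y$ induces $\iota$. Since $X$ has dimension two, $H_2(P)$ is its group of cellular 2-cycles. By the Künneth formula, $H_2(D)=H_1(Y)\otimes H_1(Y)$.

For 1-cycles $c,d$ in $C$, let $c\boxtimes d$ be the image in $X$ of the 2-cycle $c\times d$. Then
$$\iota_*(c\boxtimes d)=p(c)\otimes p(d). \tag{1}$$
Since $p$ is surjective, so is $\iota_*$.

As $p$ maps onto $\mathbb Z^k\neq0$, the graph $C$ contains an embedded circle. Orient it to get a cycle $s$. If $Q$ fixed $s$, it would act freely on this circle by rotations, and so would be cyclic. This is impossible for a nontrivial perfect group. Hence $c=s-qs$ is nonzero for some $q\in Q$. We have $p(c)=0$, so $c\boxtimes c\in\ker\iota_*$ by (1).

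Write $c=\sum_e n_e e$, where $e$ runs over the edges of $C$. The squares of $X$ are the $Q$-orbits of pairs of edges $(e,e')$. Call a square *diagonal* if $e=e'$; this condition depends only on the orbit. The coefficients of the diagonal squares in $c\boxtimes c$ add up to
$$\sum_e n_e^2>0.$$
Thus $c\boxtimes c\neq0$. ∎

## 4. Proof of the theorem

Assertion 1 holds because $G$ is a quotient of $\mathcal E$.

Write $D=\mathcal F/L$, where $\mathcal F$ is free on $a_1,\dots,a_k,b_1,\dots,b_k$ and $L$ is the normal closure of the commutators $[a_i,b_j]$. The group
$$\widetilde D=\mathcal F/[\mathcal F,L]=\langle a_1,\dots,a_k,b_1,\dots,b_k\mid \text{each }[a_i,b_j]\text{ commutes with each generator}\rangle$$
is finitely presented. Lift $\iota$ to a homomorphism $\varphi\colon\mathcal E\to\mathcal F$. Then $\varphi(K)\subseteq L$, so $\varphi$ induces a homomorphism
$$\Phi\colon G\to\widetilde D .$$
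It sends the central subgroup $Z=K/[\mathcal E,K]$ of $G$ into the central subgroup $W=L/[\mathcal F,L]$ of $\widetilde D$.

**Step 1: $\Phi$ is bijective on $H_1$ and has nontrivial kernel.** The group $P$ contains $R\times R$, so it maps onto $D_{ab}=\mathcal F_{ab}$. Hence $\varphi_{ab}\colon\mathcal E_{ab}\to\mathcal F_{ab}$ is a surjection $\mathbb Z^{2k}\to\mathbb Z^{2k}$, and therefore an isomorphism. This is also the map that $\Phi$ induces on $H_1$.

Since $\varphi(K)\subseteq L\subseteq[\mathcal F,\mathcal F]$, it follows that $K\subseteq[\mathcal E,\mathcal E]$. Hopf's formula now identifies $\Phi\colon Z\to W$ with $\iota_*\colon H_2(P)\to H_2(D)$. By the Lemma,
$$\Phi(Z)=W\qquad\text{and}\qquad\ker\Phi\ne1. \tag{2}$$

**Step 2: $\Phi$ is admissible.** It remains to check surjectivity on $H_2$ and normal generation.

By Hopf's formula, $H_2(\widetilde D)=[\mathcal F,L]/[\mathcal F,[\mathcal F,L]]$. This group is generated by the classes of the commutators $[f,\ell]$ with $f\in\mathcal F$ and $\ell\in L$. These classes are central in $\mathcal F/[\mathcal F,[\mathcal F,L]]$, so they are multiplicative in $f$ and in $\ell$. They are therefore trivial when $f\in[\mathcal F,\mathcal F]$, and they are trivial by definition when $\ell\in[\mathcal F,L]$. Thus the class of $[f,\ell]$ depends only on the images of $f$ in $\mathcal F_{ab}$ and of $\ell$ in $W$. (This is Ganea's pairing [Ga].)

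By Step 1 we may therefore take $f=\varphi(g)$ and $\ell=\varphi(h)$ with $g\in\mathcal E$ and $h\in K$. Then $[f,\ell]$ is the image of the class of $[g,h]$ in $H_2(G)=[\mathcal E,K]/[\mathcal E,[\mathcal E,K]]$. So $\Phi$ is surjective on $H_2$.

Since $\Phi(G)\supseteq W$, normal generation reduces to showing that $P$ normally generates $D=\widetilde D/W$. The normal closure of $P$ contains $[(u,1),(v,v)]=([u,v],1)$, and likewise $(1,[u,v])$, for all $u,v\in F$. So it contains $[D,D]$. It also maps onto $D_{ab}$, so it equals $D$.

**Step 3: four inclusions.** We claim that
$$\gamma_\omega G\ \subseteq\ Z\cap\gamma_3G\ \subseteq\ \ker\Phi\ \subseteq\ \ker\eta\ \subseteq\ \gamma_\omega G. \tag{3}$$

* The first holds because $G/Z=P$ is a subgroup of $F\times F$, so $\gamma_\omega P=1$.
* For the second, it suffices to show that $W\cap\gamma_3\widetilde D=1$. The abelian group $W$ is generated by the $[a_i,b_j]$. These are linearly independent in $\gamma_2\widetilde D/\gamma_3\widetilde D$, which equals $\gamma_2\mathcal F/\gamma_3\mathcal F$ because $[\mathcal F,L]\subseteq\gamma_3\mathcal F$.
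* The third holds because $\Phi$ is admissible, so $\eta$ factors through $\Phi$ for either meaning of $E(G)$.
* The fourth holds because each $G/\gamma_nG$ is nilpotent, so $G\to G/\gamma_nG$ factors through $\eta$.

All the groups in (3) are therefore equal. They are nontrivial by (2), and central because they lie in $Z$. This proves assertions 2 and 3.

Finally, a central subgroup $S$ with $S=[G,S]$ is trivial. So the nontrivial group $\ker\eta$ contains no nontrivial relatively perfect subgroup. ∎

## 5. Complements

The proof above does not depend on this section.

**Levine's second question.** By (3), $\Phi$ is a 2-connected homomorphism from a finitely generated group whose kernel is not a union of relatively perfect subgroups. This recovers the answer given in [MO] to Question 5 of [L2].

**Other presentations of $P$.** Let $G'=\mathcal E'/[\mathcal E',K']$ come from any presentation $P=\mathcal E'/K'$ with $\mathcal E'$ free of finite rank. The theorem also holds for $G'$, by the following standard comparison.

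The identity of $P$ lifts to homomorphisms $\alpha\colon G\to G'$ and $\beta\colon G'\to G$. Each composite changes elements only by central factors, and so fixes all commutators. Hence $\alpha$ and $\beta$ restrict to inverse isomorphisms between $\gamma_\omega G$ and $\gamma_\omega G'$.

The composite $G\to G'\to E(G')$ factors through $\eta$, so it kills $\gamma_\omega G$. Thus $\gamma_\omega G'\subseteq\ker(G'\to E(G'))$. The reverse inclusion and the centrality of $\gamma_\omega G'$ follow as in Step 3.

**The kernel explicitly.** By (3) and Step 1, $\ker\eta\cong\ker\iota_*$. This is a group of cellular 2-cycles, so it is free abelian. If $Q$ is finite, then
$$\ker\eta\cong\mathbb Z^{(|Q|-1)(k-1)^2}.$$
Indeed, $X\to Y\times Y$ is then a covering of degree $|Q|$. It is bijective on $H_0$ and $H_1$ and surjective on $H_2$. So the rank of $\ker\iota_*$ is
$$\chi(X)-\chi(Y\times Y)=(|Q|-1)(k-1)^2.$$
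For the binary icosahedral group $\langle a,b\mid a^5=b^3=(ba)^2\rangle$, the main example of [MO], the kernel is $\mathbb Z^{119}$.

**New cases.** Higman's group with four generators and four relators is infinite and acyclic [DV]. It satisfies neither of the two extra hypotheses in [MO], but the theorem above applies to it for both localizations.
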